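\documentclass[preprint,amsmath,amssymb,pre]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Single-orbit focusing with arbitrarily small losses in composite driven dissipative billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oscillating ellipse inside a static oval billiard can collect damped neutral particles on periodic orbits [B. Liebchen et al., arXiv:1210.3295]. The evidence is numerical, and the largest share quoted for one orbit is $53.4\%$. We prove that, with a thin ellipse and a suitably shaped drive, the share of a single orbit can be made arbitrarily close to one, in every oval and for every friction constant. It cannot equal one. The drive may be periodic, with an orbit that attracts at the fastest rate the friction allows, or it may be harmonic after a finite start-up.
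\end{abstract}

\maketitle

\paragraph*{Introduction}
Billiards with moving walls are basic models for the exchange of energy between a particle and an external drive \cite{ll}. With viscous friction, gain and loss can balance on attracting periodic orbits, as they do in damped versions of the Fermi--Ulam model \cite{luna,leonel}. Particles captured by the same orbit end up with the same position and velocity at the same time. Such a billiard is therefore a focusing device that does not rely on charge.

Petri et al.\ \cite{petri} introduced this idea for a breathing ellipse. They also proposed to populate one attractor exclusively by placing small humps on the wall that destroy its competitors. Their evidence is numerical, and the whole wall has to move. Liebchen et al.\ \cite{liebchen} kept the wall static and drove an elliptical inset instead. In their main example $92.7\%$ of the particles reach two velocity peaks, which hold $39.3\%$ and $53.4\%$ of the ensemble. This leaves open how much of an ensemble \emph{one} orbit can receive. We know of no rigorous result on this question.

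Here we show that the supremum of this share over insets and drives is one for every oval, and that it is not attained. The orbit has only two collisions per period. We construct a periodic drive for arbitrary ovals, a drive with one vertical stroke per period for ovals with a parabolic end, and a drive that is harmonic after a start-up. The last applies to the oval, friction, frequency and amplitude of Ref.~\cite{liebchen}.

Two ideas are borrowed. Funnelling unknown initial states into one final state by a fixed sequence of motions is the principle of sensorless manipulation \cite{erdmann}. It differs from the control of particles whose states are known \cite{eckmann,mertz}. Our basic stroke is, after a change of the time variable, the reverse of the $\sqrt t$ mirror of Schmidt, Muga and Ruschhaupt \cite{schmidt}.

\paragraph*{Motivation of the Model}
The efficiency is limited by competing attractors and by particles that miss the inset. During a long pause of the drive, friction removes the velocities, so that only the positions remain to be controlled. A nearly flat inset is convenient for this purpose, because it sends all resting particles in the same direction. We therefore keep the dynamics of Ref.~\cite{liebchen} and leave the waveform of the drive free.

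An \emph{oval} is a bounded open convex set $D$ whose boundary is $C^\infty$ and has positive curvature. We put its lowest point at the origin and write its lower and upper boundaries as $y=\psi(x)$ and $y=\chi(x)$. The line $x=0$ is the \emph{axis}. Let $R=1/\psi''(0)$ and $H=\chi(0)$, and let $|D|$ be the area. The ovals \cite{berry} used in Ref.~\cite{liebchen} have radius of curvature $1+\delta\cos2\phi$ with $0\le\delta<1$, so that $R=1+\delta$ and $H=2-2\delta/3$.

The inset is a rigid ellipse with horizontal and vertical semi-axes $A$ and $B$. It is translated inside $D$ without touching the wall. The position $(c(t),h(t))$ of its lowest point is the \emph{drive}. For $B=0$ the inset is a segment, which we call the \emph{blade}. The blade is only a tool, and all three theorems concern $B>0$.

The particles do not interact. Between collisions they obey $\ddot{\bf x}=-\gamma\dot{\bf x}$ with $\gamma>0$. At a boundary point with unit normal ${\bf n}$ and velocity ${\bf u}$ they are reflected according to
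\begin{equation}\label{refl}
{\bf v}\mapsto{\bf v}-2[({\bf v}-{\bf u})\cdot{\bf n}]\,{\bf n}.
\end{equation}

In a \emph{uniform ensemble}, released at $t=0$, the position is uniform in $D$, the direction is isotropic, and the speed has an arbitrary distribution, the three being independent. Consider a $T$-periodic orbit that hits the inset, and a time $t_0$ between its collisions. The \emph{efficiency} of the orbit is the probability that a particle's states at the times $t_0+nT$ converge to the orbit's state at $t_0$. This definition includes synchronization. Initial positions inside the inset count as failures.

The losses due to rotators discussed in Ref.~\cite{liebchen} cannot be removed completely.

\begin{proposition}\label{nogo}
If the inset stays in a compact subset of an oval, as it does for every eventually periodic drive, then a positive fraction of every uniform ensemble never meets it and comes to rest.
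\end{proposition}

\begin{proof}
By Lazutkin's theorem \cite{lazutkin}, an oval has smooth convex caustics arbitrarily close to its boundary. Choose one that encloses the compact set. The chords tangent to it form invariant curves of the billiard map. Hence the chords that miss it form an invariant set, and this set has positive measure. Friction does not bend the paths, so particles on these chords never reach the inset.
\end{proof}

The best possible statement is thus an efficiency above $1-\varepsilon$ for every $\varepsilon>0$.

\paragraph*{Mapping}
Free flight for a time $\tau$ acts on a state $z=({\bf x},{\bf v})$ by
\begin{equation}\label{free}
({\bf x},{\bf v})\mapsto\big({\bf x}+(1-e^{-\gamma\tau}){\bf v}/\gamma,\;e^{-\gamma\tau}{\bf v}\big).
\end{equation}
The speed drops by $\gamma$ per unit length. Among static walls a particle therefore has the remaining \emph{range} $r=|{\bf v}|/\gamma$, at whose end lies its \emph{rest point}.

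A \emph{move} is a continuous, piecewise smooth translation of the blade of finite duration, which starts and ends with a short rest. Afterwards the blade stays where it is. Instants at which its velocity jumps are \emph{corners}.

A trajectory is \emph{regular} on a time interval if it never touches a tip of the blade and has finitely many collisions, all transversal and none at a corner or at an end of the interval. A state is \emph{regular for a move} if its trajectory is regular on $[0,\infty)$ and its rest point ${\bf x}_\infty$ lies in $D$ off the blade. We then write $\mathcal F(z)=({\bf x}_\infty,0)$. Passing through a sequence of moves means composing these maps.

A \emph{$\beta$-approximation} of a move consists of an ellipse with the same $A$ and $0<B<\beta$, and a smooth drive that is at rest once the move has ended. This drive must lie within $\beta$ of the move. So must its first two derivatives, except within time $\beta$ of a corner. Rounding the corners gives such approximations for all small $\beta$. The next lemma transfers results from the blade to them.

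\begin{lemma}\label{persist}
Let $C$ be a compact set of states.

(a) If the trajectories from $C$ are regular on $[0,t_1]$, the time-$t_1$ map is smooth near $C$. On a fixed neighbourhood of $C$, the time-$t_1$ maps of $\beta$-approximations converge to it in $C^1$ as $\beta\to0$, with the same collision sequences.

(b) If $C$ is regular for a move, the time-$t$ maps of $\beta$-approximations converge to $\mathcal F$ in $C^1$ near $C$ as $\beta\to0$ and $t\to\infty$.

(c) Suppose almost every point of $S\subset D$, taken at rest, passes regularly through a finite sequence of moves and ends in an open set $V$ of states. Let $p<|S|/|D|$. Insert a pause before the first move and after each move. If the pauses are long enough and $\beta$ is small enough, a particle of a given uniform ensemble ends in $V$ with probability greater than $p$.
\end{lemma}

\begin{proof}
(a) Outside short time windows around its collisions, a regular trajectory keeps a positive distance from wall and blade. Small perturbations create no collisions there. Inside a window the collision time is a simple root of a smooth equation. For the inset this equation is
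\[
y=h+B\pm B\sqrt{1-(x-c)^2/A^2},
\]
which is smooth at $B=0$ because $|x-c|<A$. For small $\beta$ the windows avoid the rounded corners. The implicit function theorem and Eqs.~(\ref{refl}) and (\ref{free}) give the claim near one trajectory. Finitely many such neighbourhoods cover $C$.

(b) Apply (a) with $t_1$ later than the move and the last collision. The remaining path is a segment at positive distance from all boundaries, and it stays so under perturbation. Finally, the map (\ref{free}) converges in $C^1$ as $\tau\to\infty$.

(c) While the blade rests, a particle follows a frictionless billiard path of length $|{\bf v}|/\gamma$. The static billiard flow preserves the uniform measure on positions and directions, and almost all of its trajectories are regular \cite{cm}. So the rest points are uniform in $D$. The initial states that pass regularly through this first stage and all moves into $V$ thus have probability at least $|S|/|D|$. Take a compact subset of them with probability greater than $p$, and apply (b) to each stage in turn.
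\end{proof}

\emph{Collision with the inset.} A \emph{stroke aimed at} $y_0$ is a descent of the blade with
\begin{equation}\label{stroke}
\dot c=0,\qquad \dot h=-\tfrac{\gamma}{2}(h-y_0),\qquad h>y_0 .
\end{equation}
A particle resting in its track at height $y$ receives the downward speed $2|\dot h|=\gamma(y-y_0)$, and hence the range $y-y_0$. Without the wall it would stop at height $y_0$, whatever the value of $y$. Since $r$ decays like $e^{-\gamma t}$ and $h-y_0$ like $e^{-\gamma t/2}$, after the kick we have
\begin{equation}\label{range}
r=\frac{(h-y_0)^2}{y-y_0}<h-y_0 .
\end{equation}
The descending particle is at height $y_0+r$, so it stays ahead of the blade. In the variable $s=e^{-\gamma t}$ free flight is uniform and $h-y_0\propto\sqrt s$, which is the mirror law of Ref.~\cite{schmidt}.

\emph{Collision with the oval.} If $y_0<\psi(x)$, the particle hits the wall at $(x,\psi(x))$. It leaves in the direction ${\bf e}$ and, if nothing intervenes, stops at ${\bf Z}$, where
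\begin{equation}\label{Z}
{\bf e}(x)=\frac{(-2\psi',\,1-\psi'^2)}{1+\psi'^2},\qquad
{\bf Z}(x;y_0)=(x,\psi(x))+[\psi(x)-y_0]\,{\bf e}(x).
\end{equation}
The point ${\bf Z}$ does not depend on the initial height. The sign of $e_x$ is opposite to that of $x$, so the wall deflects the particle towards the axis.

\emph{Orbits on the axis.} Let the drive have period $T$ and put $\lambda=e^{-\gamma T}$. An \emph{axial orbit} runs along the axis and has, per period, one collision with the wall and one with the inset. We denote the time of the latter by $t_*$, require $c=0$ near $t_*$, and write $h_*=h(t_*)$.

\begin{lemma}\label{axial}
An axial orbit that leaves the inset with speed $w$ satisfies
\begin{equation}\label{fixed}
\dot h(t_*)=-\gamma h_*,\qquad w=\frac{2\gamma h_*}{1-\lambda}.
\end{equation}
Conversely, these equations give an axial orbit if no further collision intervenes. Its four Floquet multipliers are the roots of
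\begin{equation}\label{mult}
\Lambda^2-(1+\lambda)(1-2\mu)\Lambda+\lambda=0,\qquad
\Lambda^2-(1+\lambda)(2g-1)\Lambda+\lambda=0,
\end{equation}
where, with $\kappa=B/A^2$,
\[
\mu=\Big(1-\frac{\ddot h(t_*)}{\gamma^2h_*}\Big)\Big(\frac{1-\lambda}{1+\lambda}\Big)^2,\qquad
g=\Big(1-\frac{h_*}{R}\Big)(1+\kappa h_*).
\]
They lie inside the unit circle exactly when $0<\mu<1$ and $0<g<1$.
\end{lemma}

\begin{proof}
Let $t_n$ be the times of the inset collisions and $w_n$ the outgoing speeds. The motion on the axis is a damped Fermi--Ulam map (cf.\ Ref.~\cite{leonel}):
\begin{align*}
w_n\big(1-e^{-\gamma(t_{n+1}-t_n)}\big)&=\gamma[h(t_n)+h(t_{n+1})],\\
w_{n+1}&=w_n-\gamma[h(t_n)+h(t_{n+1})]-2\dot h(t_{n+1}).
\end{align*}
Setting $t_{n+1}=t_n+T$ and $w_{n+1}=w_n$ gives Eq.~(\ref{fixed}). With $u=\gamma h_*$, the linearization is
\begin{align*}
(1+\lambda)\,\delta t'&=(3\lambda-1)\,\delta t-\frac{(1-\lambda)^2}{\gamma u}\,\delta w,\\
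\delta w'&=\delta w+\gamma u\,(\delta t+\delta t')-2\ddot h(t_*)\,\delta t'.
\end{align*}
It has determinant $\lambda$ and trace $(1+\lambda)(1-2\mu)$.

To first order the transverse variables $x$ and $\theta=v_x/|v_y|$ decouple from these. Each flight adds $h_*\theta$ to $x$, and the wall adds $-2x/R$ to $\theta$. At the inset the normal is $(\kappa x,-1)$ and the relative speed is $\lambda w+u=(1+\lambda)w/2$. Equation~(\ref{refl}) then gives $\theta\mapsto\lambda\theta+(1+\lambda)\kappa x$. The matrix for one period is
\[
\begin{pmatrix}1&0\\(1+\lambda)\kappa&\lambda\end{pmatrix}
\begin{pmatrix}1-2h_*/R&2h_*(1-h_*/R)\\-2/R&1-2h_*/R\end{pmatrix},
\]
with determinant $\lambda$ and trace $(1+\lambda)(2g-1)$. In each block, both eigenvalues lie inside the unit circle exactly when the trace has modulus below $1+\lambda$.
\end{proof}

The condition on $g$ is the familiar one for optical resonators \cite{kogelnik}. Note also that flights contract phase volume at the rate $2\gamma$, while collisions preserve it. The four multipliers of any $T$-periodic orbit with transversal collisions therefore have product $\lambda^2$. The largest of their moduli is at least $e^{-\gamma T/2}$.

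\paragraph*{Particle Focusing}
Fix $\gamma>0$ and a uniform ensemble.

\begin{theorem}[Any oval]\label{main}
For every oval and every $\varepsilon>0$ there are an elliptical inset and a smooth periodic drive with an axial orbit of efficiency greater than $1-\varepsilon$. All four multipliers of this orbit have the optimal modulus $e^{-\gamma T/2}$. The oval may have any orientation with $R<2H$.
\end{theorem}

Such an orientation always exists. If the axis is a diameter, $D$ lies in the disc of radius $H$ about $(0,H)$, so $R\le H$. The ovals of Ref.~\cite{liebchen} satisfy $R<2H$ as they stand.

\begin{theorem}[One stroke per period]\label{single}
Let $0<A\le f<L$. Suppose that $\psi(x)=x^2/(4f)$ for $|x|\le A$ and that $[-A,A]\times[f/2,L]\subset D$. Then a thin ellipse of semi-axis $A$, moved down and up once per period, has an axial orbit with multipliers of modulus $e^{-\gamma T/2}$ and efficiency greater than $2A(L-f)/|D|$.
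\end{theorem}

\begin{theorem}[Harmonic steady state]\label{harmonic}
In any oval, consider the drive $c=0$, $h=h_0+b\cos\omega t$, with $T=2\pi/\omega$ and $0<b<\min(h_0,H-h_0)$. Suppose Eq.~(\ref{fixed}) has a solution with
\begin{equation}\label{hyp}
0<\mu<1,\qquad h_*<R,\qquad b\omega<\lambda w.
\end{equation}
Then for every $\varepsilon>0$ there are an elliptical inset and a smooth drive, equal to this harmonic one after a finite time, for which the corresponding axial orbit has efficiency greater than $1-\varepsilon$.
\end{theorem}

Theorems \ref{main} and \ref{harmonic} extend to every ensemble with a density in phase space. Such an ensemble is absolutely continuous with respect to the uniform ensemble with Gaussian velocities, so sets that are sufficiently improbable for the latter are improbable for it too.

The proofs use two constructions. The first creates the attractor. Let $f=R/2<L$ and $\eta=f^2/(L+f)$, so that $\eta<f/2$. In the \emph{locking stroke} the blade is centred on the axis. It descends from $L$ to $f-\eta$, aimed at $y_0=-f$, and returns to $L$ with speed $2\gamma f$. We assume that its track lies in $D$.

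\begin{lemma}\label{lock}
Let $|x|<A$ and ${\bf Z}={\bf Z}(x;-f)$. Suppose that $e_y(x)\ge1/2$, that ${\bf Z}\in D$, and that $Z_y<\min(L,f+\eta/8)$. Then a particle resting at $(x,y)$ with $f-\eta<y<L$ is regular for the locking stroke, has exactly two collisions, and stops at ${\bf Z}$.
\end{lemma}

\begin{proof}
By convexity the reflected segment up to ${\bf Z}$ does not meet the wall again. It remains to exclude a second collision with the blade. During the blade's descent, Eq.~(\ref{range}) gives
\[
r>\frac{(2f-\eta)^2}{L+f}>\frac94\,\eta .
\]
Before its reflection the particle is ahead of the blade. After it, its height is $Z_y-e_yr<f+\eta/8-9\eta/8=f-\eta$, again below the blade. When the blade turns, Eq.~(\ref{range}) gives $r<2f$. The particle is then slower than $2\gamma f$ and cannot catch the rising blade. It cannot reach the parked blade either, because $Z_y<L$.
\end{proof}

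Since $\psi=x^2/(4f)+O(x^3)$, we have ${\bf e}=(-x/f,1)+O(x^2)$, and Eq.~(\ref{Z}) gives
\begin{equation}\label{focus}
{\bf Z}(x;-f)=(0,f)+O(x^2).
\end{equation}
So Lemma \ref{lock} applies near the axis of every oval. For an exact parabola, $1+\psi'^2=(f+\psi)/f$ and the error term vanishes. In that case $e_y\ge3/5$ for $|x|\le f$.

The second construction gathers the ensemble near a point $(0,y_*)$ without disturbing particles that are already there. Let $Q_\sigma$ be the open square $|x|<\sigma$, $|y-y_*|<\sigma$.

\begin{lemma}\label{gather}
Let $0<y_*<H$ and $\varepsilon>0$. There are $L\in(y_*,H)$, $A_0>0$ and a set $S\subset D$ with $|S|>(1-\varepsilon)|D|$ such that the following holds. For each $A\le A_0$ and all small $\sigma$, some finite sequence of moves takes almost every particle resting in $S$ regularly into $Q_{2\sigma}$. The blade starts and ends centred at $(0,L)$ and never touches $\overline{Q_\sigma}$.
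\end{lemma}

\begin{proof}
\emph{Step 1: geometry.} Choose a compact interval $I$ around $0$, inside the horizontal projection of $D$, such that the part of $D$ over $I$ has area greater than $(1-\varepsilon)|D|$. For $x\in I\setminus\{0\}$, follow the ray from $(x,\psi(x))$ in the direction ${\bf e}(x)$. Stop at the axis or at the midpoint of the chord, whichever comes first. Call the length $\ell(x)$ and the endpoint ${\bf P}(x)$.

The distance to the axis along the ray is $|x/e_x|$, which tends to $R/2$ as $x\to0$. So $\ell$ extends to a positive continuous function on $I$, and ${\bf P}(I)$ is a compact subset of $D$. The abscissa of ${\bf P}(x)$ lies between $x$ and $0$.

Define
\[
S_\rho=\{(x,y):x\in I,\ \psi(x)+\rho\le y\le\chi(x)-\rho\}.
\]
Take $\rho$ so small that $\chi-\psi>6\rho$ on $I$, that $S_{3\rho}$ contains ${\bf P}(I)$ and $(0,y_*)$, and that $S:=S_{2\rho}$ has area greater than $(1-\varepsilon)|D|$. Put $L=H-\rho$.

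Choose $A_0$ so that, within distance $2A_0$ of each point of $I$, the functions $\psi$ and $\chi$ are defined and change by less than $\rho$. A blade with a point in $S_\rho$ then lies in $D$. If that point is on the upper or lower edge of $S_\rho$, the blade misses $S$. It can therefore travel along these edges without touching particles resting in $S$. Finally, take $2\sigma<A$ and $\overline{Q_{3\sigma}}\subset S$. From now on we follow only particles that start uniformly distributed in $S$.

\emph{Step 2: clearing the two sides.} We clear the left side in columns $a<x<a'$, starting at the left end of $I$. Assume inductively that almost all particles rest in $S$ to the right of $x=a$, where $a\le-2\sigma$. Let $\Delta<\sigma$ be a small constant, fixed below. Choose $a'\in(a+\Delta/2,a+\Delta)$ so that the line $x=a'$ carries no probability. This excludes at most countably many values.

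Bring the right tip of the blade along the upper edge to $x=a'$. Perform a stroke down to the height $\psi(a')+\rho$, aimed at
\[
y_0=\psi(a')-\ell(a'),
\]
and go back up along the same track. Of our particles, exactly those in the column are hit. They stay ahead of the blade on the way down. For small $\Delta$ we have $y_0<\psi(x)$ throughout the column, so they reach the wall.

On $I\cap\{x\le-\sigma\}$ we have $e_x\ge m$ for some $m>0$. A reflected particle thus crosses the line $x=a'$ within a path length $\Delta/m$. For small $\Delta$ it stays below the height $\psi(a')+\rho$ until then. It passes under the blade, keeps moving to the right, and is not hit again during this move.

By Eq.~(\ref{Z}) the particle stops at ${\bf Z}(x;y_0)={\bf P}(a')+O(\Delta)$, uniformly in $a'$. Now ${\bf P}(a')\in S_{3\rho}$, and its abscissa lies in $[a'+m\min\ell,\,0]$. For small $\Delta$ the rest point therefore lies in $S$, with abscissa in $(a',\sigma)$. By convexity there is no second wall collision. This restores the inductive assumption with $a'$ in place of $a$.

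One value of $\Delta$ serves for all columns. After finitely many strokes $a'$ lies in $(-2\sigma,-\sigma)$, and we stop. The mirror procedure clears the right side and deposits particles only at $x>-\sigma$. Almost all particles now rest in $S\cap\{|x|<2\sigma\}$.

\emph{Step 3: clearing the axis.} Choose $\sigma'\in(\sigma,2\sigma)$ so that the lines $y=y_*\pm\sigma'$ carry no probability. Centre the blade at $(0,L)$, perform a stroke aimed at $y_*$ down to $y_*+\sigma'$, and return. By Eq.~(\ref{range}), every particle above $y_*+\sigma'$ is hit once and stops at height $y_*$.

Next take the blade to the lower edge of $S_\rho$, descending with its right tip on the line $x=-3\sigma$, where it meets none of our particles. Centre it at $(0,\rho)$. Perform the upward version of the stroke, aimed at $y_*$ and ending at $y_*-\sigma'$. Return to $(0,L)$ by the same route.

Almost all particles now rest in $Q_{2\sigma}$, and the blade has never touched $\overline{Q_\sigma}$. Only particles on the finitely many excluded lines can have met a tip or collided at a corner.
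\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{gather} with $y_*=f=R/2$. Fix $A\le A_0$ so small that the track of the locking stroke lies in $D$. Let $\mathcal F$ be the map of that stroke and $z_*$ the state at rest at $(0,f)$.

By Lemma \ref{lock} and Eq.~(\ref{focus}), $\mathcal F(z_*)=z_*$, and the derivative of $\mathcal F$ with respect to position vanishes at $z_*$. In the norm $\max(|\delta x|,|\delta y|,M|\delta{\bf v}|)$ with $M$ large, we thus have $\|D\mathcal F(z_*)\|\le1/4$. Let $U$ be the closed ball of radius $2\sigma$ about $z_*$. Fix $\sigma$ so small that Lemma \ref{gather} applies, that all states of $U$ are regular with two collisions, and that $\|D\mathcal F\|\le1/3$ on $U$. Then
\begin{equation}\label{trap}
Q_{2\sigma}\times\{0\}\subset\operatorname{int}U,\qquad
\mathcal F(U)\subset\overline{Q_{2\sigma/3}}\times\{0\}.
\end{equation}

One period of the drive consists of a pause, the gathering moves with a pause after each, and the locking stroke. We use a $\beta$-approximation with $\beta$ small and all pauses long. By Lemmas \ref{persist}(c) and \ref{gather}, a particle lies in $U$ at the start of the first locking stroke with probability greater than $1-\varepsilon$.

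Let $\Pi$ be the map from the start of one locking stroke to the start of the next, and let $z\in U$. By Eq.~(\ref{trap}) and Lemma \ref{persist}(b), at the end of the pause after the stroke both the particle and its rest point lie in $Q_\sigma$. For small $\beta$ the inset avoids this square during the gathering moves. So the particle flies freely until the next locking stroke.

On $U$, the map $\Pi$ is therefore the time-$T$ map of the locking stroke alone. By Lemma \ref{persist}(b) it is $C^1$-close to $\mathcal F$, so $\Pi(U)\subset U$ and $\|D\Pi\|\le1/2$ on $U$. Hence $\Pi$ has a unique fixed point in $U$, which attracts all of $U$. The closed subset $x=v_x=0$ of $U$ is invariant and must contain this point. The fixed point is thus an axial orbit, and its efficiency exceeds $1-\varepsilon$.

It remains to tune the multipliers. Lowering the whole drive by a constant $d$ turns the law of the locking stroke into $\dot h=-\frac\gamma2(h+f+d)$. Equation~(\ref{fixed}) then gives $h_*=f+d$, and $\ddot h(t_*)=\gamma^2h_*/2$. Therefore
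\[
0<(1+\lambda)(1-2\mu)=\frac{4\lambda}{1+\lambda}<2\sqrt\lambda ,
\]
so the first pair of roots in Eq.~(\ref{mult}) is complex with modulus $\sqrt\lambda$. At $B=0$ the equation $g=1/2$ has the simple root $d=0$. It therefore has a root $d(B)$ that tends to $0$ with $B$. With this shift the drive is still an arbitrarily good approximation, and the second pair of roots is $\pm i\sqrt\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Here Eq.~(\ref{focus}) is exact and $e_y\ge3/5$ for $|x|<A$. By Lemma \ref{lock}, the locking stroke sends every particle resting in $S=(-A,A)\times(f-\eta,L)$ to $z_*$. Let one period consist of a pause and this stroke, and choose $U$ as above. Since $|S|>2A(L-f)$, Lemma \ref{persist}(c) puts a fraction greater than $2A(L-f)/|D|$ into $U$ at the start of the second stroke. The contraction and tuning arguments are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harmonic}]
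Along the candidate orbit the particle's speed is at least $\lambda w$, which exceeds the largest speed $b\omega$ of the inset. Its distance from the inset thus increases strictly on the way down and decreases strictly on the way up. No further collision intervenes, so the axial orbit exists. It does not depend on $A$ or $B$.

Apply Lemma \ref{gather} with $y_*=h_*$. Fix $A\le A_0$ so small that the oscillating blade stays in $D$. For the blade, $g=1-h_*/R\in(0,1)$, so by Lemma \ref{axial} all multipliers lie inside the unit circle.

We launch the gathered particles as follows. The blade descends from $L$ with constant speed $w/2$ and passes $h_*$ at time $t_*$ (modulo $T$). A particle resting at $(0,h_*)$ receives the speed $w$ and is then exactly on the orbit. The blade continues until $t_*+s$, moves uniformly to reach its harmonic position at $t_*+2s$, and follows the harmonic law from then on.

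The harmonic speed at $t_*$ is $(1-\lambda)w/2<w/2$. For small $s$ and $t_*<t\le t_*+2s$, the blade is therefore at or above the height $h_*-w(t-t_*)/2$, while the particle is below it. So the trajectory is regular, and at $t_1=t_*+3s$ the particle is in the orbit's state $z_1$.

In a suitable norm, the harmonic period map at phase $t_1$ has derivative of norm less than one on a closed ball $U$ about $z_1$. By Lemma \ref{persist}(a) this remains true for small $B$, so $U$ lies in the basin of the orbit. By the same lemma, some open neighbourhood $V$ of the state at rest at $(0,h_*)$ is launched into $U$ for all small $\beta$.

Choose $\sigma$ with $Q_{2\sigma}\times\{0\}\subset V$. Lemmas \ref{gather} and \ref{persist}(c) bring a fraction greater than $1-\varepsilon$ into $V$. Lengthening the last pause by less than $T$ gives the launch its required phase.
\end{proof}

We now give some numbers. For Theorem \ref{single} take $A=0.996f$ and $L=400f$. Slightly bulging and rounding a channel with a parabolic end produces an admissible oval inside $[-f,f]\times[0,401f]$. The efficiency then exceeds $0.996\cdot399/401>99.1\%$. The descent lasts $(2/\gamma)\ln[(L+f)/(2f-\eta)]\approx10.6/\gamma$.

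For Theorem \ref{harmonic} let $\gamma/\omega\to0$. Equation~(\ref{fixed}) then has a solution with
\[
h_*\to h_0+b,\qquad \mu\to\frac{\pi^2b}{h_0+b},\qquad \frac w\omega\to\frac{h_0+b}{\pi}.
\]
Conditions (\ref{hyp}) thus hold in every oval for $h_0=\min(R,H)/2$, $b=h_0/20$ and all large $\omega$. The final speed can be made as large as desired.

The main example of Ref.~\cite{liebchen} has $\delta=0.99$, $\omega=1$ and, for unit mass, $\gamma=10^{-3}$. The amplitude and the half-thickness of its centred inset are both $0.05$. This gives $R=1.99$, $H=1.34$, $h_0=0.62$ and $b=0.05$, and hence
\[
h_*\approx0.67,\qquad \mu\approx0.74,\qquad w\approx0.21 .
\]
Conditions (\ref{hyp}) hold. The speed agrees with the peak near $0.2$ that received $39.3\%$ of the particles in that work. With a smaller inset and a start-up, Theorem \ref{harmonic} raises the share of this orbit above any number below one.

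For an experiment, Theorem \ref{single} is the simplest case. Its descent is an exponential relaxation at half the friction rate, which could be imposed on the light barrier in the atom-optical setups proposed in Refs.~\cite{petri,liebchen}. The drives use no information about individual particles.

The results have limits. We give no explicit bounds on the thickness $B$, on the pauses, or on the number of gathering strokes, which may be large. In Theorems \ref{main} and \ref{single} the focused particles almost stop during the pauses, and only Theorem \ref{harmonic} gives a nearly constant speed. Noise and interactions are not treated. Whether a drive that is harmonic from the outset can approach efficiency one remains open.

\paragraph*{Conclusion}
In every static oval with viscous friction, a translating ellipse can synchronize all but an arbitrarily small part of an ensemble on one orbit with two collisions per period. Caustics near the wall prevent complete capture, so this is best possible. A periodic drive achieves it with the fastest possible asymptotic rate, and a finite start-up achieves it for ordinary harmonic driving.

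\end{document}
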